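\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tPhi}{\widetilde{\Phi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
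\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the conservation of number along deformations\\ in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the arithmetic Hilbert invariants are conserved along Ni's Arakelov version of the deformation to the normal cone. Reducedness, semipositivity and uniform definiteness, which are assumed in Ni's conservation theorem, can all be dropped, and the structure sheaf can be replaced by any coherent sheaf. However, that theorem is false as stated: a condition on the branches of the total space along the special fibre is missing. We give the necessary and sufficient condition and an exact formula for the defect, and we show that conservation always holds after a finite modification of the special fibre. These results come from a mean value formula for heights in arbitrary flat families over $\PP^1_\ZZ$.
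\end{abstract}

\section{Introduction}

\subsection{Conservation of number for heights.}
The degree of a projective scheme does not change in a flat family. Its arithmetic counterpart, the height, depends on a metric, and can only be conserved if the metric is suitably deformed. In \cite{Ni1}, Ni constructs such a deformation in the language of analytic tubes of Bost and Charles. In \cite{Ni2} he bases on it an approach to the arithmetic Hilbert--Samuel theorem.

Let $X$ be a projective scheme over $\ZZ$ of dimension $d$, and let $\overline\cL$ be a very ample line bundle with an upper semicontinuous seminorm. The seminorm is determined by its \emph{tube} $T$, the unit disc bundle of $\cL^\vee$. For a coherent sheaf $\cF$, the neighbourhoods of $T$ define norms on the spaces $H^0(X,\cL^n\otimes\cF)_\RR$. The growth in $n^r/r!$ of the resulting arithmetic degrees gives the \emph{arithmetic Hilbert invariants} $\underline c_r(X,\overline\cL,\cF)\le\overline c_r(X,\overline\cL,\cF)$, for $r\ge d$. We write $c_r$ when the two agree.

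Let $Y\subset X$ be a \emph{hyperplane section}, in the sense that its ideal $I\subset S=\bigoplus H^0(X,\cL^n)$ is generated in degree one. Ni's deformation $(D_YX,\cL')$ is a $\GG_m$-equivariant family over $\PP^1_\ZZ$. We choose the coordinate $z$ on the base so that the fibre over $z=1$ is $X$ and the fibre over $z=0$, denoted by $D_YX_{|\infty}$ in \cite{Ni1}, is
\[
X_0=\Proj\bigoplus_{l\ge0}I^l/I^{l+1}.
\]
The tube of $\overline{\cL'}$ is the holomorphically convex hull of the orbit $U(1)\cdot T$. The main theorem of \cite{Ni1} asserts that $(X,\overline\cL,\cO_X)$ and $(X_0,\overline{\cL'},\cO_{X_0})$ have the same invariants if $X$ is reduced and $\overline\cL$ is semipositive and uniformly definite. The last two conditions mean that $T$ is holomorphically convex and is a neighbourhood of the zero section.

\subsection{Branches and the conservation theorem.}
None of these three hypotheses is needed, but together they do not suffice. For a pair of lines in $\PP^2_\ZZ$, an elementary computation given in the appendix yields $-\log2$ on $X$ and $-2\log2$ on $X_0$. Conservation also fails for a plane elliptic curve and its origin. The reason is that several branches of $D_YX$ may pass through a component of $X_0$. Each branch carries its own tube to that component, and the hull contains all of them.

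We call a family \emph{generically unibranch} if its complex total space is analytically irreducible at a general point of each $(d-1)$-dimensional component of its complex special fibre. For a coherent sheaf $\cF$ on $X$, put $M=\bigoplus H^0(X,\cL^n\otimes\cF)$ and let $\cF_0$ be the sheaf on $X_0$ defined by $\bigoplus I^lM/I^{l+1}M$. For $\cF=\cO_X$ this is $\cO_{X_0}$.

\begin{thm}\label{main}
Let $X$ be any projective scheme over $\ZZ$ of dimension $d\ge1$. Let $\overline\cL$ be a very ample line bundle with any upper semicontinuous seminorm, $Y$ a hyperplane section and $\cF$ a coherent sheaf.
\begin{itemize}
\item[i)] On $X$ and on $X_0$, the upper and lower invariants coincide and vanish for $r>d$. Moreover
\[
c_d(X_0,\overline{\cL'},\cF_0)\le c_d(X,\overline\cL,\cF)\qquad\text{in }\RR\cup\{+\infty\}.
\]
\item[ii)] Equality holds if $D_YX$ is generically unibranch. This is the case, for instance, if $d\ge2$, $Y$ is the divisor of a regular section and $(X_\QQ)_{\mathrm{red}}$ is normal.
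\item[iii)] Conversely, suppose that $d\ge3$, that $\Supp\cF=X$ and that $D_YX$ is not generically unibranch. Then the inequality is strict for some continuous semipositive metric on $\cL$.
\item[iv)] There is always a finite equivariant morphism $D^+_YX\to D_YX$, an isomorphism over $z\ne0$, such that equality holds along $D^+_YX$ for every seminorm and every $\cF$. For reduced $X$, it is obtained by replacing the ideals $I^l$ by their integral closures.
\end{itemize}
\end{thm}

For $d=2$ the exact condition is slightly weaker, because complex conjugation can exchange two branches. It is given in Theorem~\ref{criterion}. Theorem~\ref{exact} computes the defect for each individual seminorm, in every dimension.

\subsection{Families without a group action.}
Section 7 of \cite{Ni1} suggests that conservation is related to a notion of flatness in Arakelov geometry. In fact neither the cone nor the action of $\GG_m$ is essential. Let $\cX\to\PP^1_\ZZ$ be flat and projective, with $\dim\cX=d+1$, and let $\cL$ be ample on $\cX$. Every complex fibre $\cX_a$, $a\in\CC$, with a seminorm $\phi$ has a height $h_a(\phi)$. For a monic polynomial $Q\in\ZZ[z]$, the sum of these heights over the roots of $Q$ is the invariant $c_d$ of the scheme $\{Q(z)=0\}$; see Proposition~\ref{heights}. We write $da$ for the Haar probability measure on the unit circle.

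\begin{thm}\label{meanvalue}
Let $\phi$ be an upper semicontinuous seminorm on $\cL$ over $\{|z|=1\}$, and let $\Phi$ be its hull over $\{|z|\le1\}$. Then
\[
c_d(\cX_0,\Phi,\cO_{\cX_0})\le\int_{|a|=1}h_a(\phi)\,da .
\]
For $d\ge2$, equality holds for every $\phi$ if and only if $\cX$ is generically unibranch.
\end{thm}

For an equivariant family and an invariant seminorm, $h_a(\phi)$ is constant on the circle, so this mean value formula becomes a conservation law.

\subsection{Energy and envelopes.}
We rely on the arithmetic Hilbert--Samuel theorem of Gillet--Soul\'e and Zhang \cite{GS,Zhang}, and on the theorem of Berman and Boucksom \cite{BB} which expresses volumes of balls of sections by the Monge--Amp\`ere energy. In particular, we do not obtain a new proof of the former, which was the aim of \cite{Ni2}. Hilbert--Samuel theorems for compact sets and for coherent sheaves are due to Rumely, Lau and Varley \cite{RLV} and to Randriambololona \cite{Ran}. The version we need, Theorem~\ref{HS}, extends the existence of the limit stated in \cite{Ni2} to all seminorms.

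For smooth $X$, the deformed metric on the normalised family is essentially the geodesic ray of Phong and Sturm \cite{PS}. The harmonicity of the energy along maximal metrics is a familiar consequence of the curvature formula for Deligne pairings \cite{Elkik}; see Berman \cite{Berman} and Reboulet \cite{Reb}. Proposition~\ref{jensen} adapts this idea to arbitrary tubes and singular fibres. The mean of $h_a$ is a height over $\QQ(z)$ of the kind introduced by Moriwaki \cite{Mor}. It is also well known that envelopes of plurisubharmonic functions require local irreducibility \cite{Dem}; see \cite{FHX} for the non-archimedean analogue. What we add is the exact effect of the branches on the invariants, and the resulting criterion.

\subsection{Strategy of proof.}
We first show that $c_d$ depends only on the cycle of $\cF$ and is the sum of a reference height and an energy. On the normalisation of the family, the mean value formula then follows from a balayage argument. Rossi's local maximum principle shows that, at general points of a component of the special fibre, the tube is the hull of the union of the tubes of the branches. This gives the defect. Finally, we construct metrics for which two given branches receive different tubes.

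\subsection{Outline of the paper.}
Section 2 treats hulls and energy, and section 3 computes the arithmetic Hilbert invariants. Section 4 describes the families and the heights of their fibres. The deformed tubes are studied in section 5, and the theorems are proved in section 6. The appendix contains the two counterexamples.

\section{Seminormed line bundles, hulls and energy}

\subsection{Weights and tubes.}
In this section $X$ is a complex scheme, projective over a base which is either a point or the affine line with coordinate $z$, and $L$ is an ample line bundle on $X$. Let $p:V\to X$ be the total space of $L^\vee$. A section of $L^n$ is a function on $V$, homogeneous of degree $n$. Homogeneous generators of the algebra $\bigoplus H^0(X,L^n)$ define a proper map $\rho$ from $V$ to an affine space. The fibre of $\rho$ through a non-zero vector is a single point.

As in \cite{BB}, a \emph{weight} over $\Sigma\subset X(\CC)$ is a function $\phi$ on the non-zero vectors above $\Sigma$ such that $\phi(\lambda v)=\phi(v)+\log|\lambda|$. It is \emph{bounded} if its difference with a continuous weight is a bounded function on $\Sigma$. The formula $|s|=|s(v)|e^{-\phi(v)}$ identifies upper semicontinuous seminorms with lower semicontinuous (lsc) weights with values in $(-\infty,+\infty]$. If $\Sigma$ is compact, so is the tube $T_\phi$, the union of $\{\phi\le0\}$ and of the zero section over $\Sigma$. Line bundles and weights keep their names under restriction and pull-back.

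\begin{defn}
Let $\phi$ be an lsc weight over a compact set $\Sigma$. A \emph{test section} is a section $s\in H^0(X,L^n)$, $n\ge1$, with $|s|\le1$ on $T_\phi$. The \emph{hull} of $\phi$ is $\widehat\phi=\sup\frac1n\log|s|$, the supremum being over all test sections.
\end{defn}

Unless otherwise stated, $\Sigma=X(\CC)$ when the base is a point. We then call $\phi$ \emph{semipositive} if $\widehat\phi=\phi$. When the base is the line, $\Sigma=\{|z|=1\}$ and $\widehat\phi$ is considered over $\{|z|\le1\}$. By Lindel\"of's lemma, $\widehat\phi$ is the increasing limit of a sequence of \emph{polyhedral} weights $\max_i\frac1{n_i}\log|s_i|$, each defined by finitely many test sections without common zero. Two elementary arguments will be used repeatedly.

\medskip\noindent\emph{Averaging.} If $\CC^*$ acts on $V$ and a compact set is stable under $U(1)$, its hull with respect to regular functions can be computed with eigenvectors. Indeed, the eigencomponents of $f^i$ have sup norm at most that of $f^i$, and there are $O(i)$ of them. For the action by homotheties, this shows that $\rho(T_{\widehat\phi})$ is the polynomial hull of the image of the union of $T_\phi$ and the zero section (over $|z|\le1$, if the base is the line). So our terminology agrees with that of \cite{Ni1}.

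\medskip\noindent\emph{Taking powers.} If $s$ has degree $n$ and $gs^i$ is a test section for all $i$, then $\frac1n\log|s|\le\widehat\phi$ wherever $g\ne0$.

\subsection{Hulls and normalisation.}
We use two facts on plurisubharmonic (psh) weights.
\begin{itemize}
\item[(P1)] On a normal variety, a psh function defined off a proper analytic subset and locally bounded above extends uniquely to a psh function \cite[Th\'eor\`eme 1.7]{Dem}. Hence a normal variety has the same psh weights as its resolutions.
\item[(P2)] For a subvariety $X\subset\PP^N$, every psh weight on $\cO(1)_{|X}$ extends to a psh weight on $\cO(1)$ \cite[Theorem B]{CGZ}. Hence it is a decreasing limit of smooth psh weights.
\end{itemize}

\begin{lemma}\label{pshhull}
Let $X$ be a normal projective variety and $\phi$ an lsc weight over any compact subset $\Sigma$. If $u$ is a psh weight with $u\le\phi$ over $\Sigma$, then $u\le\widehat\phi$.
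\end{lemma}
\begin{proof}
An embedding by $L^m$ gives a map $V\to\CC^{N+1}$. By (P2), $mu$ comes from a psh function on $\CC^{N+1}$. This function is non-positive on the image of $T_\phi$, hence on its polynomial hull \cite[Theorem 4.3.4]{Hor}. By averaging, that hull contains the image of $\{\widehat\phi\le0\}$.
\end{proof}

Let $\nu:\widetilde X\to X$ be the normalisation of $X_{\mathrm{red}}$. Let $\widetilde\phi$ be the hull, taken on $\widetilde X$, of the pull-back of $\phi$, and put
\begin{equation}\label{flat}
\phi^\flat(v)=\min\{\widetilde\phi(v')\;|\;\nu(v')=v\}.
\end{equation}
This is the lsc weight on $X$ whose tube is $\nu(T_{\widetilde\phi})$.

\begin{lemma}\label{conductor}
We have $\widehat\phi\le\phi^\flat$, with equality over the normal locus of $X_{\mathrm{red}}$.
\end{lemma}
\begin{proof}
Test sections pull back to test sections, which gives the inequality. Let $x$ be a normal point. Choose a test section $g$ of large degree which lies in the conductor of $\nu$ and does not vanish at $x$. If $s$ is a test section on $\widetilde X$, then $gs^i$ descends to $X_{\mathrm{red}}$ and lifts to a test section on $X$, by Serre vanishing. We conclude by taking powers.
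\end{proof}

\subsection{The energy of a tube.}
Let $Z$ be an irreducible projective variety of dimension $k$ with an ample line bundle $L$. Fix a \emph{reference weight} $\psi=\frac1{2m}\log\sum|s_i|^2$, where the $s_i$ generate $L^m$. We normalise $dd^c$ by $dd^c\log|z|=\delta_0$. For a bounded psh weight $u$ on the normalisation of $Z$, set
\[
\cE_Z(u)=\sum_{j=0}^k\int(u-\psi)\,(dd^cu)^j\wedge(dd^c\psi)^{k-j},
\]
the integrals being computed on a resolution. We recall the following from \cite[sections 1 and 3]{BB}. The difference $\cE_Z(u')-\cE_Z(u)$ is given by the same formula with $(u',u)$ in place of $(u,\psi)$. In particular $\cE_Z$ is non-decreasing and $\cE_Z(u+c)=\cE_Z(u)+(k+1)(L^k)c$. It is continuous along monotone sequences converging almost everywhere to a bounded psh weight. Finally it is strictly increasing: if $u\le u'$ have the same energy, then $u'\le u$ almost everywhere for $(dd^cu)^k$, hence everywhere by the domination principle.

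For any weight $\phi$ bounded below, we put
\[
\cE_Z(\phi)=\sup\{\cE_Z(u)\;|\;u\text{ bounded psh on the normalisation},\ u\le\phi\}\in\RR\cup\{+\infty\}.
\]
We extend this notation by linearity to effective cycles. A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a pluripolar set.

\begin{lemma}\label{energy}
All weights below are assumed to be bounded below.
\begin{itemize}
\item[i)] If lsc weights $\phi_j$ increase to $\phi$, then $\cE_Z(\phi_j)$ increases to $\cE_Z(\phi)$.
\item[ii)] If $\phi\le\phi'$ q.e., then $\cE_Z(\phi)\le\cE_Z(\phi')$.
\item[iii)] If $Z'\to Z$ is a finite surjective map of degree $e$ between irreducible varieties, then $\cE_{Z'}(\phi)=e\,\cE_Z(\phi)$.
\item[iv)] $\cE_Z(\phi)=+\infty$ if and only if $\phi=+\infty$ q.e.
\item[v)] If $\phi\le\phi'$ are increasing limits of continuous psh weights and $\cE_Z(\phi)=\cE_Z(\phi')<+\infty$, then $\phi=\phi'$ q.e.
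\item[vi)] If $Z$ is an irreducible component of a projective scheme $X$ and $\phi$ is an lsc weight on $X$, then $\cE_Z(\widehat\phi)=\cE_Z(\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
Throughout, $u$ denotes a bounded psh weight with $u\le\phi$.

i) The compact sets $\{u-\phi_j\ge\epsilon\}$ decrease to the empty set. So $u-\epsilon\le\phi_j$ for large $j$.

ii) By Josefson's theorem \cite[Theorem 7.2]{GZ} and Kodaira's lemma on a resolution, there is a psh weight $w\le u$ equal to $-\infty$ on the exceptional set. Choose $C$ with $\psi-C\le\min(u,\phi')$. The weights $\max((1-\epsilon)u+\epsilon w,\psi-C)$ are at most $\phi'$ and increase to $u$ almost everywhere as $\epsilon\to0$.

iii) This is clear for bounded psh weights, whence the inequality $\ge$. Let $u$ be defined on the normalisation of $Z'$. As in \cite[section 1]{BB}, take its maximum along the fibres over a smooth Zariski open set above which the map is \'etale. By (P1) this extends to a bounded psh weight $w$, with $u\le w\le\phi$ on a Zariski open set. By ii), $\cE_{Z'}(u)\le e\,\cE_Z(w)\le e\,\cE_Z(\phi)$.

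iv) If $\phi=+\infty$ q.e., apply ii) to $\psi+C$ for all $C$. Otherwise some set $\{\phi\le\psi+C\}$ is not pluripolar, and the weights $u$ are then uniformly bounded above \cite{GZ}.

v) By the proof of iv), both weights are bounded. They agree q.e. with their upper semicontinuous regularisations on a resolution, which are psh \cite{BT}. These have the same energy by ii), so they are equal.

vi) By Lemma~\ref{pshhull} we have $u\le\widetilde\phi$, and by Lemma~\ref{conductor} we have $\widetilde\phi=\widehat\phi$ on a Zariski open subset of $Z$. So ii) gives $\cE_Z(\phi)\le\cE_Z(\widehat\phi)$. The converse follows from $\widehat\phi\le\phi$.
\end{proof}

\section{Arithmetic Hilbert invariants}

\subsection{Definitions.}
Let $X$ be a projective scheme over $\ZZ$, $\cL$ an ample line bundle and $\phi$ an lsc weight on $\cL_\CC$. As in \cite{Ni1}, weights on arithmetic schemes are invariant under complex conjugation. Let $d\ge1$, and let $\cF$ be a coherent sheaf whose support has dimension at most $d$. The group $M_n=H^0(X,\cL^n\otimes\cF)$ has rank $O(n^{d-1})$. For a norm $q$ on $M_{n,\RR}$, put
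\[
\widehat\chi(M_n,q)=\log\frac{\vol\{q\le1\}}{\omega}+\log\#M_{n,\mathrm{tor}} .
\]
Here the lattice has covolume one, and $\omega$ is the volume of the standard Euclidean ball of the same dimension. For Euclidean norms this is the arithmetic degree. By John's theorem, $\widehat\chi$ is additive in exact sequences, for the induced and quotient norms, up to $O(n^{d-1}\log n)$.

For $U\subset V$ open, let $\cF(U)$ be the Fr\'echet space of analytic sections of $p^*\cF$ over $U$. A sequence $q=(q_n)$ of norms on the spaces $M_{n,\RR}$ is \emph{admissible} if the union of their unit balls is bounded in $\cF(U)$ for some neighbourhood $U$ of $T_\phi$. Set
\[
\overline c_d(X,\phi,\cF)=\sup_{q}\ \limsup_n\frac{d!}{n^d}\,\widehat\chi(M_n,q_n),
\]
the supremum being over admissible sequences, and define $\underline c_d$ with $\liminf$.

These are the invariants of \cite[section 4]{Ni1}. Indeed, the latter are defined by a decreasing family of Hilbertian seminorms $\|\cdot\|_i$ generating the bornology induced by $\varinjlim_U\cF(U)$. Along a suitable basis of open disc bundles the transition maps are injective and compact, so a set is bounded in the limit exactly when it is bounded in some $\cF(U)$. Thus each $\|\cdot\|_i$ gives an admissible sequence. Conversely, every admissible sequence satisfies $\|\cdot\|_i\le Cq_n$ for some $i$ and $C$ independent of $n$.

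\subsection{Computation of the invariants.}
Fix a reference weight $\psi$ defined by integral sections. Let $[\cF]$ be the $d$-dimensional cycle of $\cF$, and $h_\psi(\cF)$ its height with respect to $(\cL,\psi)$ in the sense of \cite{BGS}. A component $Z$ over $\FF_p$ has height $\deg_\cL(Z)\log p$. Let $[\cF_\CC]$ be the $(d-1)$-dimensional cycle of $\cF_\CC$.

\begin{thm}\label{HS}
For every lsc weight $\phi$,
\[
\underline c_d(X,\phi,\cF)=\overline c_d(X,\phi,\cF)=h_\psi(\cF)+\cE_{[\cF_\CC]}(\phi).
\]
In particular, $c_d$ vanishes if $\dim\Supp\cF<d$. It is infinite exactly when the seminorm vanishes q.e. on some component of $[\cF_\CC]$.
\end{thm}

\begin{proof}
We replace $X$ by the schematic support of $\cF$. Then the components of $[\cF_\CC]$ are irreducible components of $X_\CC$.

\emph{Step 1: $\cF=\cO_Z\otimes\cL^a$, with $Z$ integral and $a\in\ZZ$.} If $Z$ lies over $\FF_p$, this is the geometric Hilbert--Samuel theorem. Let $Z$ be flat over $\ZZ$, of dimension $k+1\le d$, and suppose first that $\phi$ is continuous. Since $Z_\CC$ is reduced, $\cF(U)$ has the topology of compact convergence. So, if $\|\cdot\|_\phi$ is the sup norm on $Z(\CC)$, the sequence $e^{n\epsilon}\|\cdot\|_\phi$ is admissible for every $\epsilon>0$, and every admissible sequence dominates a fixed multiple of $\|\cdot\|_\phi$. It is therefore enough to show that
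\[
\widehat\chi(H^0(Z,\cL^n),\|\cdot\|_\phi)=\bigl(h_\psi(Z)+\cE_{[Z_\CC]}(\phi)\bigr)\frac{n^{k+1}}{(k+1)!}+o(n^{k+1}).
\]
For $\phi=\psi$ this is \cite[Theorem 1.4]{Zhang}. On a resolution of $Z_\CC$, \cite[Theorem A]{BB} states that the logarithm of the ratio of the volumes of the complex unit balls for $\phi$ and $\psi$ is $2\cE_{[Z_\CC]}(\phi)\,n^{k+1}/(k+1)!+o(n^{k+1})$. The sections coming from $Z_\CC$ have codimension $O(n^{k-1})$, and the two norms differ by a factor $e^{O(n)}$. Passing to this subspace thus changes the logarithm by $O(n^k\log n)$. Passing to real sections halves it, up to the same error. This proves the formula.

In general, let continuous weights $\phi_j$ increase to $\phi$. Their tubes decrease to $T_\phi$, so a sequence is admissible for $\phi$ if and only if it is admissible for some $\phi_j$. We conclude by Lemma~\ref{energy} i).

\emph{Step 2: subadditivity.} Let $0\to\cF'\to\cF\to\cF''\to0$ be exact. The sequence $0\to M'_n\to M_n\to M_n''\to0$ is exact for $n\ge n_0$, and $\cF'(U)$ is a closed subspace of $\cF(U)$. So the induced and quotient norms of an admissible sequence are admissible, and
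\[
\overline c_d(X,\phi,\cF)\le\overline c_d(X,\phi,\cF')+\overline c_d(X,\phi,\cF'').
\]

\emph{Step 3: superadditivity for semipositive $\phi$.} Let $q'$ and $q''$ be admissible for $\cF'$ and $\cF''$. The sets $\{u<\epsilon\}$, with $u\le\phi$ polyhedral and invariant under conjugation, form with the zero section a basis of neighbourhoods of $T_\phi$. Choose one of them, $U$, on which the unit balls of $q'$ and $q''$ are bounded. It is the preimage under $\rho$ of a Stein open set, and the coherent sheaf $R^1\rho_*p^*\cF'$ has finite support. So $H^1(U,p^*\cF')$ is finite-dimensional, and the image of $\cF(U)\to\cF''(U)$ is closed.

The union of the unit balls of the $q''_n$, $n\ge n_0$, lies in this image and is relatively compact, by Montel's theorem. Compact sets lift along surjections of Fr\'echet spaces, so it lies in the image of a compact set $A\subset\cF(U)$. By Cauchy's inequalities, the real parts of the homogeneous components of the elements of $A$ form a bounded set $A'$. For $n\ge n_0$, let $q_n$ be the norm whose unit ball is the closed symmetric convex hull of $A'\cap M_{n,\RR}$ and $\{q'_n\le1\}$. This sequence is admissible. It induces norms at most $q'_n$ and quotient norms at most $q''_n$. Hence
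\[
\underline c_d(X,\phi,\cF)\ge\underline c_d(X,\phi,\cF')+\underline c_d(X,\phi,\cF'').
\]

\emph{Step 4: conclusion.} A non-zero coherent sheaf contains a non-zero ideal of some $\cO_Z$ with $Z$ integral, hence a sheaf as in Step 1. By noetherian induction, $\cF$ has a finite filtration with such quotients. The right-hand side of the theorem is additive in $\cF$, and $T_\phi\subset T_{\widehat\phi}$. The previous steps therefore give
\[
h_\psi(\cF)+\cE_{[\cF_\CC]}(\widehat\phi)\le\underline c_d(X,\widehat\phi,\cF)\le\underline c_d(X,\phi,\cF)\le\overline c_d(X,\phi,\cF)\le h_\psi(\cF)+\cE_{[\cF_\CC]}(\phi).
\]
The two ends are equal by Lemma~\ref{energy} vi). The last assertion follows from Lemma~\ref{energy} iv).
\end{proof}

\section{Deformations over the projective line}

\subsection{Definitions.}
Let $\pi:\cX\to\PP^1_\ZZ$ be projective. A coherent sheaf on $\cX$ is \emph{dominant} if each of its associated points lies over the generic point of $\PP^1_\QQ$ or of some $\PP^1_{\FF_p}$. Sheaves flat over $\PP^1_\ZZ$ are dominant. Monic polynomials in $z$ are non-zero-divisors on a dominant sheaf.

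\begin{defn}
A \emph{family} is a projective morphism $\pi:\cX\to\PP^1_\ZZ$ with $\cO_\cX$ dominant, together with an ample line bundle $\cL$ on $\cX$. We write $\dim\cX=d+1$ and assume $d\ge1$. The family is \emph{equivariant} if $\GG_m$ acts on $(\cX,\cL)$ with $z(\lambda\cdot x)=\lambda z(x)$. The \emph{main components} of $\cX_0$ are the irreducible components of $\cX_0(\CC)$ of dimension $d-1$.
\end{defn}

From now on $\nu:\widetilde\cX\to\cX_\CC$ is the normalisation of $(\cX_\CC)_{\mathrm{red}}$. The family is generically unibranch when $\nu^{-1}(x)$ is a single point for general $x$ in each main component.

Ni's deformation $D_YX$ is obtained by gluing $X\times(\PP^1\smallsetminus\{0\})$ and $\Proj R$, where
\[
R=\bigoplus_{l\in\ZZ}I^lz^{-l}\subset S[z,z^{-1}],\qquad I^l=S\text{ for }l\le0,
\]
and $\cL'$ restricts to $\cO(1)$ on $\Proj R$ \cite[section 5]{Ni1}. The group acts through the grading by $l$, up to homotheties of $\cL'$, which have no effect on $U(1)$-orbits of tubes. A coherent sheaf $\cF$ on $X$ extends to $D_YX$ by means of the module $\bigoplus I^lMz^{-l}$, and the extension has special fibre $\cF_0$. It has no $z$-torsion, so it is dominant. In particular $D_YX$ is an equivariant family.

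\subsection{Heights of the complex fibres.}
Let $\cX$ be a family, $\psi$ a reference weight on $\cX$ and $\cF$ a dominant sheaf, with fibres $\cF_a$. Let $W$ run through the $d$-dimensional components of $\widetilde\cX$. Write $\ell_W$ for the generic length of $\cF_\CC$ along $\nu(W)$, and $W_a$ for the fibre of $W$ over $a$, viewed as a divisor. By \cite[Lemma A.2.7]{Ful} and the projection formula, $[\cF_a]=\sum\ell_W\nu_*W_a$ for $a\in\CC$. So Lemma~\ref{energy} iii) gives
\begin{equation}\label{fibreenergy}
\cE_{[\cF_a]}(\phi)=\sum_W\ell_W\,\cE_{W_a}(\phi).
\end{equation}
Put
\[
g_W(a)=\int_W\log|1-a/z|\,(dd^c\psi)^d .
\]
On a resolution of $W$, the map $a\mapsto\log|1-a/z|$ is continuous with values in $L^1$. So $g_W$ is continuous on $\CC$, with $g_W(0)=0$ and $dd^cg_W=\pi_*(dd^c\psi)^d$.

\begin{defn}
For $a\in\CC$ and an lsc weight $\phi$ on the complex fibre $\cX_a$, the \emph{height} of $\cF_a$ is
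\[
h_a(\phi,\cF)=h_\psi(\cF_0)+\sum_W\ell_W\bigl(g_W(a)+\cE_{W_a}(\phi)\bigr).
\]
We write $h_a(\phi)$ when $\cF=\cO_\cX$.
\end{defn}

\begin{prop}\label{heights}
\begin{itemize}
\item[i)] The height does not depend on $\psi$.
\item[ii)] Let $Q\in\ZZ[z]$ be monic, with roots $a_1,\dots,a_m$, and let $\phi$ be an lsc weight on $\cX_Q=\{Q(z)=0\}$. Then
\[
c_d(\cX_Q,\phi,\cF/Q\cF)=\sum_ih_{a_i}(\phi,\cF).
\]
\item[iii)] If the family is equivariant and $\phi$ is a $U(1)$-invariant lsc weight over $\{|z|=1\}$, then $h_a(\phi,\cF)=c_d(\cX_1,\phi,\cF_1)$ for $|a|=1$.
\end{itemize}
\end{prop}
\begin{proof}
For a smooth weight $u$, consider the form
\begin{equation}\label{eta}
\eta_u=(u-\psi)\sum_{j=0}^{d-1}(dd^cu)^j\wedge(dd^c\psi)^{d-1-j},\qquad dd^c\eta_u=(dd^cu)^d-(dd^c\psi)^d .
\end{equation}

i) Replace $\psi$ by $\psi'$. Then $h_\psi(\cF_0)$ increases by $\sum\ell_W\cE_{W_0}(\psi')$ and $\cE_{W_a}(\phi)$ decreases by $\cE_{W_a}(\psi')$. By \eqref{eta} and the Poincar\'e--Lelong formula, $g_W(a)$ increases by $\cE_{W_a}(\psi')-\cE_{W_0}(\psi')$. These changes cancel.

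ii) By \cite[Lemma A.2.7]{Ful}, the cycle $[\cF/Q\cF]-m[\cF_0]$ is the divisor of $f=Q(z)/z^m$ on the $(d+1)$-dimensional cycle of $\cF$. The height of the divisor of $f$ is the integral of $\log|f|\,(dd^c\psi)^d$ over that cycle \cite[section 3.2]{BGS}. This integral is $\sum_i\sum_W\ell_Wg_W(a_i)$. Now apply Theorem~\ref{HS} and \eqref{fibreenergy}.

iii) Define $\psi$ by eigenvectors, so that it is $U(1)$-invariant. Each $W$ is stable under the action. Hence $g_W(a)$ and $\cE_{W_a}(\phi)$ are constant on the circle, and we apply ii) to $Q=z-1$.
\end{proof}

\subsection{Separation of the branches.}
A family can always be made generically unibranch without changing it outside the special fibre.

\begin{prop}\label{plus}
For every family $\cX$ there is a finite morphism $\cX^+\to\cX$, an isomorphism over $z\ne0$, such that $\cX^+$ with the pull-back of $\cL$ is a generically unibranch family. It can be chosen equivariant if $\cX$ is.
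\end{prop}
\begin{proof}
We work over $\AA^1$. The integral closure $\mathcal B$ of $\cO_{\cX_{\mathrm{red}}}$ in $\cO_{\cX_{\mathrm{red}}}[1/z]$ is coherent, since $\cX$ is excellent. Choose a coherent subsheaf of $\cO_\cX[1/z]$ with image $\mathcal B$, stable under $\GG_m$ in the equivariant case. Its local sections are integral over $\cO_\cX$, because they are so modulo nilpotents. So it generates a coherent subalgebra $\mathcal A\subset\cO_\cX[1/z]$, with $\mathcal A_{\mathrm{red}}=\mathcal B$. Put $\cX^+=\Spec\mathcal A$. This is a family because $\mathcal A$ has no $z$-torsion.

A local ring of $\cX^+_{\mathrm{red}}$ at a generic point of $\{z=0\}$ is reduced of dimension one, and inverting $z$ gives its total ring of fractions. It is therefore a discrete valuation ring. So $\cX^+_{\mathrm{red}}(\CC)$ is smooth at general points of the special fibre.
\end{proof}

A dominant sheaf on $\cX$ gives one on $\cX^+$, namely its pull-back modulo $z$-torsion. We write $D^+_YX$ for $(D_YX)^+$. If $X$ is reduced, it is defined by the integral closure of $R$ in $S[z,z^{-1}]$, which is $\bigoplus\overline{I^l}z^{-l}$.

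\section{Deformation of the analytic tubes}

\subsection{Definitions.}
Let $\cX$ be a family and $\phi$ an lsc weight over $\{|z|=1\}$, invariant under conjugation. We apply section 2 to the part of $\cX_\CC$ above the affine line. This gives three weights over $\{|z|\le1\}$: the hull $\Phi$ of $\phi$ on $\cX_\CC$, its hull $\tPhi$ on $\widetilde\cX$, and the minimum $\Phi^\flat$ of $\tPhi$ along the fibres of $\nu$, as in \eqref{flat}. On $\widetilde\cX$ they satisfy
\[
\Phi\le\Phi^\flat\le\tPhi .
\]
In an equivariant family, a weight on $\cX_1$ extends uniquely to a $U(1)$-invariant weight $\phi$ over the circle, and we call $\Phi$ its \emph{deformation}.

\begin{lemma}\label{comparison}
On the special fibre of $D_YX$, the tube of $\Phi$ is the tube defined in \cite{Ni1}.
\end{lemma}
\begin{proof}
Both are hulls of $U(1)\cdot T$, the first for sections over $\AA^1$ and the second for sections over $\PP^1$. By averaging, both can be computed with eigenvectors of large degree $n$. Over $\AA^1$ these are the $sz^{-l}$ with $s\in(I^l)_n\otimes\CC$. Those with $l<0$ vanish on the special fibre, and those with $l\ge0$ extend over $\PP^1$.
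\end{proof}

\begin{lemma}\label{boundary}
For $|a|=1$, the restriction of $\Phi$ to $\cX_a$ is the hull of $\phi_{|\cX_a}$. The same holds for $\tPhi$ on the fibres of $\widetilde\cX$.
\end{lemma}
\begin{proof}
Test sections restrict to test sections. Conversely, let $s$ be a section on the fibre with $|s|<1$ on its tube. Some power of $s$ extends to a section $s'$ over $\AA^1$. The compact set $T_\phi\cap\{|s'|\ge1\}$ does not meet the fibre. So $((1+\bar az)/2)^Ns'$ is a test section for large $N$, and it agrees with $s'$ on the fibre.
\end{proof}

\subsection{The mean value formula on the normalisation.}
Fix a $d$-dimensional component $W$ of $\widetilde\cX$. For an integer $b\ge0$, the line bundle $L_b=\cL(bW_\infty)$ is ample on $W$ and is identified with $\cL$ over $\AA^1$. For a bounded psh weight $u$ on $L_b$ and $a\in\CC$, put
\[
H_u(a)=g_W(a)+\cE_{W_a}(u).
\]

\begin{lemma}\label{subharmonic}
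The function $H_u$ is subharmonic on $\CC$, and $dd^cH_u=\pi_*(dd^cu)^d$. It is continuous if $u$ is.
\end{lemma}
\begin{proof}
Suppose that $u$ is smooth, and work on a resolution. Then $\cE_{W_a}(u)$ is the fibre integral of the form $\eta_u$ of \eqref{eta}. It is continuous in $a$, since $\theta(a)\cE_{W_a}(u)=\int\log|z-a|\,dd^c(\theta(z)\eta_u)$ for every test function $\theta$. As $dd^c$ commutes with $\pi_*$, the lemma follows from \eqref{eta}.

In general, (P2) gives smooth psh weights $u_j$ decreasing to $u$. Then $H_{u_j}$ decreases to $H_u$ and $(dd^cu_j)^d$ converges weakly to $(dd^cu)^d$. If $u$ is continuous, the convergence of $u_j$, and hence of $H_{u_j}$, is uniform.
\end{proof}

\begin{prop}\label{jensen}
We have
\[
\cE_{W_0}(\tPhi)=\int_{|a|=1}\bigl(g_W(a)+\cE_{W_a}(\phi)\bigr)\,da .
\]
\end{prop}
\begin{proof}
Let polyhedral weights $u_j$ increase to $\tPhi$. Replace $u_j$ by $\max(u_j,\psi+b_j\log^+|z|-C_j)$, with $b_j$ and $C_j$ large. This does not change $u_j$ over the closed disc, and makes it a continuous psh weight on $L_{b_j}$. By Lemma~\ref{boundary} and Lemma~\ref{energy} i) and vi), $\cE_{W_a}(u_j)$ increases to $\cE_{W_a}(\phi)$ for $|a|=1$. So the right-hand side of the proposition is the limit of $\int H_{u_j}\,da$. By subharmonicity,
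\[
\cE_{W_0}(u_j)=H_{u_j}(0)\le\int H_{u_j}\,da .
\]
Letting $j\to\infty$ gives the inequality $\le$.

For the converse, fix $u=u_j$, $b=b_j$ and $0<r<1$. On a resolution of $W$, let $w$ be the regularised supremum of the psh weights on $L_b$ which are at most $u$ over $\{r\le|z|\le\infty\}$. This is a bounded psh weight, and $(dd^cw)^d$ is supported on $\{|z|\ge r\}$ \cite[section 1]{BB}. Since $u$ is continuous and psh, $w=u$ over $\{|z|>r\}$. Jensen's formula for $H_w$ gives
\[
\int H_u\,da-\cE_{W_0}(w)=\int_{|z|<1}\log\frac1{|z|}\,(dd^cw)^d\le(L_b^d)\log\frac1r .
\]
Over the circle we have $w=u\le\phi$. Global sections of $L_b^n$ are sections of $\cL^n$ over $\AA^1$, so Lemma~\ref{pshhull} gives $w\le\tPhi$. Letting $r\to1$, we obtain $\int H_u\,da\le\cE_{W_0}(\tPhi)$.
\end{proof}

\subsection{The tube on the special fibre.}
A main component may lie in the non-normal locus, where Lemma~\ref{conductor} gives only an inequality. We use Rossi's local maximum principle \cite{Rossi}, in the following form \cite[Theorem 2.1.8]{Stout}. Let $K\subset\CC^N$ be compact, with polynomial hull $\widehat K$. Let $A\subset\widehat K$ be compact, with boundary $\partial A$ in $\widehat K$. Then every polynomial attains its maximum modulus over $A$ on $\partial A\cup(A\cap K)$.

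\begin{prop}\label{branches}
For every main component $Z$, we have $\cE_Z(\Phi)=\cE_Z(\Phi^\flat)$.
\end{prop}
\begin{proof}
Let $N$ be the union of the special fibre and of the non-normal locus of $(\cX_\CC)_{\mathrm{red}}$. It has dimension $d-1$, so $Z$ is one of its irreducible components. Put $K=\rho(T_{\Phi^\flat})$. Since $T_\phi\subset T_{\Phi^\flat}\subset T_\Phi$, we have $\widehat K=\rho(T_\Phi)$. Let $A=\rho(T_\Phi\cap p^{-1}N)$. By Lemma~\ref{conductor}, $\widehat K\smallsetminus A\subset K$, and hence $\partial A\subset A\cap K$. Rossi's principle now shows that a section $f$ of degree $n\ge1$ with $|f|\le1$ on $T_{\Phi^\flat}\cap p^{-1}N$ satisfies $\frac1n\log|f|\le\Phi$ over $N$.

Let $s$ be a test section on $Z$ for $\Phi^\flat_{|Z}$. After replacing it by a power, we may extend it to a section over $\AA^1$. Choose a section $g$ with $|g|\le1$ on $T_\Phi$ which vanishes on the other components of $N$, but not identically on $Z$. The above applies to $f=gs^i$. Letting $i\to\infty$, we find that
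\[
\widehat{\Phi^\flat_{|Z}}\le\Phi\le\Phi^\flat\qquad\text{over }Z\smallsetminus\{g=0\}.
\]
We conclude by Lemma~\ref{energy} ii) and vi).
\end{proof}

\section{Conservation of the arithmetic Hilbert invariants}

\subsection{The exact formula.}
Let $\cF$ be a dominant sheaf on a family $\cX$. Write $\sum_W\ell_WW_0=\sum_Em_EE$, where the $E$ are distinct prime divisors of $\widetilde\cX$ and $m_E>0$.

\begin{thm}\label{exact}
For every lsc weight $\phi$ over $\{|z|=1\}$,
\begin{align*}
\int_{|a|=1}h_a(\phi,\cF)\,da&=h_\psi(\cF_0)+\sum_Em_E\,\cE_E(\tPhi),\\
c_d(\cX_0,\Phi,\cF_0)&=h_\psi(\cF_0)+\sum_Em_E\,\cE_E(\Phi^\flat).
\end{align*}
Consequently
\begin{equation}\label{ineq}
c_d(\cX_0,\Phi,\cF_0)\le\int_{|a|=1}h_a(\phi,\cF)\,da .
\end{equation}
Equality holds if and only if the left-hand side is infinite or $\tPhi=\Phi^\flat$ q.e. on each $E$.
\end{thm}
\begin{proof}
The first formula is Proposition~\ref{jensen}. The second follows from Theorem~\ref{HS}, Proposition~\ref{branches} and \eqref{fibreenergy}. Since $\Phi^\flat\le\tPhi$, we get \eqref{ineq}, and the condition for equality is sufficient by Lemma~\ref{energy} ii).

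Conversely, suppose that the two sides are finite and equal. Then $\cE_E(\Phi)=\cE_E(\Phi^\flat)=\cE_E(\tPhi)<+\infty$ for each $E$. Both $\Phi$ and $\tPhi$ are increasing limits of polyhedral weights. By Lemma~\ref{energy} v) they agree q.e. on $E$, and $\Phi^\flat$ lies between them.
\end{proof}

\begin{rem}
Suppose that $\phi$ is continuous and semipositive on each fibre. By Lemma~\ref{boundary} and Dini's theorem it is a uniform limit of polyhedral weights, so $h_a(\phi,\cF)$ is continuous on the circle. By Proposition~\ref{heights}, the right-hand side of \eqref{ineq} is then the limit of $\frac1mc_d(\cX_{z^m-1},\phi,\cF/(z^m-1)\cF)$, the mean invariant of the fibres over the $m$-th roots of unity.
\end{rem}

\subsection{The criterion.}
Let $\sigma$ be complex conjugation. Let $G$ be the group $\{1,\sigma\}$ or, for an equivariant family, the group $O(2)$ generated by $\sigma$ and $U(1)$. It acts on $\widetilde\cX$. Consider the following condition.
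\begin{itemize}
\item[$(\mathrm B_G)$] For all $x$ in a dense Zariski open subset of each main component, $\nu^{-1}(x)$ lies in a single $G$-orbit.
\end{itemize}

\begin{thm}\label{criterion}
If $(\mathrm B_G)$ holds, then \eqref{ineq} is an equality for every $G$-invariant lsc weight $\phi$ and every dominant sheaf $\cF$.

If $(\mathrm B_G)$ fails, $d\ge2$ and $\Supp\cF=\cX$, then \eqref{ineq} is strict for some continuous $G$-invariant weight which is semipositive on each fibre.
\end{thm}
\begin{proof}
We take $\psi$ to be $G$-invariant, and defined by eigenvectors if $G=O(2)$. If $\phi$ is $G$-invariant, the function $\tPhi-\psi$ is constant on $G$-orbits. So $(\mathrm B_G)$ gives $\tPhi=\Phi^\flat$ on a dense Zariski open subset of each $E$, and Theorem~\ref{exact} proves the first assertion.

Suppose that $(\mathrm B_G)$ fails for the main component $Z$. We can choose $x\in Z$ with two preimages $y_1,y_2$ in different $G$-orbits, such that $Z$ is smooth at $x$, $\widetilde\cX$ is smooth at $y_1$ and $y_2$, and $\nu^{-1}(Z)_{\mathrm{red}}\to Z$ is \'etale over $x$. Let $W$ be the component of $\widetilde\cX$ containing $y_1$, and $W'$ a projective resolution of $W$ which is an isomorphism over the smooth locus.

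We shall choose a section $f$ of some $\cL^m$ on $\widetilde\cX$, with $|f|$ invariant under $G$ and $f(y_2)\ne0$. Put
\[
\chi_j=\max\bigl(\tfrac1m\log|f|,\ \psi-j\bigr),
\]
and let $\Psi_j$ be the hull on $\widetilde\cX$ of the restriction of $\chi_j$ to $\{|z|=1\}$. Let $\Psi_j^*$ be its upper semicontinuous regularisation on $\Omega=\{|z|<1\}\subset W'$. Our aim is to ensure that
\begin{equation}\label{aim}
(\Psi_j^*-\psi)(y_1)\longrightarrow-\infty .
\end{equation}

\emph{Step 1: a barrier.} Fix a K\"ahler metric on $W'$. The open set $\Omega$ is regular for the Dirichlet problem by Bouligand's criterion, since $1-|z|^2$ is positive and superharmonic on $\Omega$ and vanishes on $\partial\Omega$. There is a constant $C$ such that $\Delta(\frac1n\log|s|-\psi)\ge-C$ for all non-zero sections $s$ of degree $n\ge1$. Solve $\Delta h=-C$ on $\Omega$ with boundary values $\chi_j-\psi$. The maximum principle gives $\Psi_j\le\psi+h$. Hence $\Psi_j^*$ is a bounded psh weight on $\Omega$, and its upper limit at the boundary is at most $\chi_j$.

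\emph{Step 2: the case $G=\{1,\sigma\}$.} As $d\ge2$, there is an irreducible curve $\Gamma\subset W$ through $y_1$ which dominates the base and avoids $y_2$ and $\sigma y_2$. Take for $f$ a real section vanishing on $\Gamma\cup\sigma\Gamma$ and not at $y_2$. Over $\Gamma$ we have $\chi_j=\psi-j$. The part of the normalisation of $\Gamma$ above $\AA^1$ is an open Riemann surface, so $\cL$ is trivial on it. The maximum principle on this surface and Step 1 give $(\Psi_j^*-\psi)(y_1)\le C'-j$, with $C'$ independent of $j$. This proves \eqref{aim}.

\emph{Step 3: the case $G=O(2)$.} Let $\Gamma$ be the closure of $\CC^*y_1\cup\CC^*\sigma y_1$. We claim that $y_2\notin\Gamma$. If $x$ is fixed by $\CC^*$, so is $y_1$, and $\Gamma=Gy_1$. If $x$ is not fixed, neither is $y_2$. Then $y_2\in\Gamma$ would mean that $y_2=\lambda y_1$ or $y_2=\lambda\sigma y_1$, and hence that $x=\lambda x$ or $x=\lambda\sigma x$. There are two real eigenvectors on $\cX$, of the same degree and with different characters, which do not vanish at $x$. The modulus of their ratio is the same at $x$ and at $\sigma x$. This forces $|\lambda|=1$, contradicting $y_2\notin Gy_1$.

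Take for $f$ a real eigenvector vanishing on $\Gamma$ and not at $y_2$. If $y_2\notin W\cup\sigma W$, replace $f$ by $0$ on $W\cup\sigma W$. Then $\Psi_j=\Psi_0-j$ on $W$, and \eqref{aim} holds. Otherwise $f$ does not vanish identically on $W_0$. The weights $\Psi_j^*$ then decrease to a psh weight $\Psi\ge\frac1m\log|f|$ on $\Omega$.

By finite generation, there is a constant $A$ such that every eigenvector $s$ of degree $n\ge1$ over $\AA^1$ satisfies $s(\lambda\cdot v)=\lambda^es(v)$ with $e\ge-An$. A vector above a point with $0<|z|\le1$ can be written $v=z\cdot v_1$, with $v_1$ above the fibre $z=1$. If $s$ is also a test section, we obtain
\[
\tfrac1n\log|s(v)|\le\chi_j(v_1)-A\log|z|\le\chi_j(v)-A'\log|z| .
\]
Here $A'$ is independent of $j$, because $f$ and the sections defining $\psi$ are eigenvectors. By averaging, the same bound holds for $\Psi_j$. Therefore
\[
\Psi\le\tfrac1m\log|f|-A'\log|z|\qquad\text{for }0<|z|<1 .
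\]
It follows that $\Psi-\frac1m\log|f|$ extends to a psh function on $\{0<|z|<1\}\subset W'$. The fibres there are compact and connected, since $W_{|\CC^*}\simeq W_1\times\CC^*$ is irreducible and normal. So this function depends only on $z$. It is bounded above near a point of the special fibre where $f\ne0$. As $z$ is an open map, it is bounded above for all small $z\ne0$. Thus $\Psi\le\frac1m\log|f|+C'$ near the special fibre, first almost everywhere and then everywhere. Since $f(y_1)=0$, this proves \eqref{aim}.

\emph{Step 4: descent to $\cX$.} We have $\Psi_j\ge\frac1m\log|f|$ and $f(y_2)\ne0$. By \eqref{aim}, we can therefore fix $j$ and $c\in\RR$ such that
\begin{equation}\label{gap}
\Psi_j-\psi<c\ \text{ near }y_1,\qquad\Psi_j-\psi>c\ \text{ near }y_2 .
\end{equation}
Let $\phi$ be the minimum of $\chi_j$ along the fibres of $\nu$. It is a bounded $G$-invariant lsc weight over the circle. Let $N'$ be the closure of the non-normal locus of $(\cX_\CC)_{\mathrm{red}}\cap\{z\ne0\}$. It meets the special fibre in dimension at most $d-2$, so it does not contain $Z$.

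On $\widetilde\cX$ we have $\phi\le\chi_j$, with equality off $\nu^{-1}N'$. Let $s$ be a test section for $\chi_j$, and $g$ a test section for $\phi$ vanishing on $\nu^{-1}N'$. Then all the $gs^i$ are test sections for $\phi$. Taking powers, we get $\tPhi=\Psi_j$ off $\nu^{-1}N'$. By \eqref{gap}, $\Phi^\flat<\tPhi$ on a non-empty open subset of the divisor $E$ through $y_2$. This divisor occurs in Theorem~\ref{exact} because $\cF$ has full support. Both sides of \eqref{ineq} are finite since $\phi$ is bounded. So the inequality is strict.

\emph{Step 5: regularisation.} Let polyhedral weights $u_i$ on $\cX_\CC$ increase to $\Phi$, and let $\phi_i$ be the restriction of $\max_{\gamma\in G}u_i\circ\gamma$ to the circle. These weights are continuous, $G$-invariant and semipositive on each fibre. Their hulls are at most $\Phi$, so the left-hand side of \eqref{ineq} for $\phi_i$ is at most that for $\phi$. The right-hand side for $\phi_i$ tends to that for $\phi$, by Lemma~\ref{boundary}, Lemma~\ref{energy} i) and vi), and monotone convergence. Hence \eqref{ineq} is strict for $\phi_i$ when $i$ is large.
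\end{proof}

\subsection{Proof of the main theorems.}
It remains to compare $(\mathrm B_G)$ with the unibranch condition, which clearly implies it.

\begin{proof}[Proof of Theorem~\ref{meanvalue}]
Apply Theorems~\ref{exact} and~\ref{criterion} with $G=\{1,\sigma\}$ and $\cF=\cO_\cX$. For $d\ge2$, the non-real points are dense in each main component. Two distinct preimages of such a point are never conjugate. So $(\mathrm B_G)$ holds if and only if $\cX$ is generically unibranch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{comparison} and Proposition~\ref{heights} iii), the two sides of \eqref{ineq} for $D_YX$ are $c_d(X_0,\overline{\cL'},\cF_0)$ and $c_d(X,\overline\cL,\cF)$. So i) follows from Theorems~\ref{HS} and~\ref{exact}. Theorem~\ref{criterion} gives the equality in ii) and, with Proposition~\ref{plus}, gives iv).

Suppose that $d\ge2$ and that $Y$ is the divisor of a regular section $s$. Then $R=S[z,y]/(s-zy)$. For $g\in S_1$, the open set $\{gy\ne0\}$ of $\Proj R$ is $\{g\ne0\}\times\GG_m\subset X\times\GG_m$. These open sets cover the cone $X_0(\CC)$ apart from its vertices and the hyperplane $\{y=0\}\simeq Y(\CC)$, which have dimension less than $d-1$. So $D_YX$ is generically unibranch exactly when $X(\CC)$ is analytically irreducible at general points of the $(d-2)$-dimensional components of $Y(\CC)$. This completes ii).

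For iii), let $Z$ be a main component whose general point has several preimages. We show that $(\mathrm B_{O(2)})$ fails. For each $\lambda\in U(1)$, the fixed points in $Z$ of the antiholomorphic involution $\lambda\sigma$ form a set of real dimension at most $d-1$. The semialgebraic set $\{x\in Z\;|\;\sigma x\in U(1)x\}$ thus has real dimension at most $d<2(d-1)$. For $x$ outside this set, two preimages of $x$ in the same $O(2)$-orbit differ by an element of the stabiliser of $x$ in $U(1)$.

Now $(S/I)_1\oplus I_1$ defines a finite equivariant map from $X_0$ to a projective space on which $\GG_m$ acts with two consecutive characters. So the stabiliser of $x$ in $\CC^*$ is either trivial or all of $\CC^*$. In both cases it fixes each preimage of $x$. Hence distinct preimages lie in distinct orbits, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{rem}
A strict inequality cannot be repaired by another choice of invariant semipositive seminorm on $\cL'$. A holomorphically convex tube which contains $T$ and is stable under $U(1)$ contains Ni's tube, and enlarging a tube can only decrease $c_d$.
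\end{rem}

\section{\textsc{Appendix}}

\subsection*{A pair of lines.}
This example uses only the definitions of \cite{Ni1}. Let
\[
X=\{x_1(x_1-x_0)=0\}\subset\PP^2_\ZZ,\quad\cL=\cO(1),\quad Y=\mathrm{div}(x_0),\quad T=\{|x_0|\le2,\ |x_1|\le1,\ |x_2|\le1\}.
\]
The scheme $X$ is reduced, and the metric is continuous, semipositive and uniformly definite.

Over the lines $\{x_1=0\}$ and $\{x_1=x_0\}$, the tube is the bidisc in $(x_0,x_2)$ with radii $(2,1)$ and $(1,1)$ respectively. The bornology is defined by the $L^2$ norms on the distinguished boundaries of these bidiscs, dilated by $e^\epsilon$ with $\epsilon\to0$. The $\ZZ$-basis
\[
x_2^n,\qquad x_1x_0^{j-1}x_2^{n-j},\qquad(x_0-x_1)x_0^{j-1}x_2^{n-j}\qquad(1\le j\le n)
\]
of $H^0(X,\cO(n))$ is orthogonal, with norms $\sqrt2\,e^{n\epsilon}$, $e^{n\epsilon}$ and $2^je^{n\epsilon}$. Hence
\[
c_2(X,\overline\cL,\cO_X)=-\log2 .
\]

Over $\AA^1$, the deformation is $\{x_1(x_1-zy)=0\}$, with $x_0=zy$, and $X_0$ is the double line $\{x_1^2=0\}$. The orbit $U(1)\cdot T$ is given by $|z|=1$, $|y|\le2$, $|x_1|\le1$, $|x_2|\le1$. The functions $y$ and $x_2$ are global sections of $\cL'$, so their bounds persist on the hull. Conversely, the hull contains the discs $\{|z|\le1\}$ on which $x_1=0$ and $y,x_2$ are constants satisfying these bounds. So the tube on $X_0$ is $\{|y|\le2,\ |x_2|\le1\}$.

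A section on $X_0$ is uniquely written $P(y,x_2)+x_1Q(y,x_2)$, and the bornology is defined by the $L^2$ norms of $P$ and $Q$ on the dilated torus with radii $(2,1)$. The monomials $y^jx_2^{n-j}$ and $x_1y^jx_2^{n-1-j}$ form an orthogonal $\ZZ$-basis, with norms $2^je^{n\epsilon}$ and $2^je^{(n-1)\epsilon}$. Hence
\[
c_2(X_0,\overline{\cL'},\cO_{X_0})=-2\log2 ,
\]
which contradicts \cite[Theorem 1.1]{Ni1}.

The step which fails is \cite[Lemma 7.2]{Ni1}. The functions $(2/3)^nx_1y^{n-1}$ are uniformly bounded near $U(1)\cdot T$. They are not uniformly bounded near its hull, since every neighbourhood of the hull contains points with $y=2$ and $x_1=2z\ne0$. That lemma rests on \cite[Proposition 3.12]{Ni1}, whose proof assumes that hulls commute with pull-back to a resolution.

\subsection*{An elliptic curve.}
Smoothness of $X_\QQ$ and $Y$ does not suffice. Let $X=\{x_0^2x_2=x_1^3+x_2^3\}\subset\PP^2_\ZZ$ and $\cL=\cO(1)$, and let $Y$ be the origin, with ideal $I=(x_1,x_2)$. Setting $x_1=zy_1$ and $x_2=zy_2$, we find that the deformation over $\AA^1$ is
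\[
x_0^2y_2=z^2(y_1^3+y_2^3).
\]
The line $Z=\{z=x_0=0\}$ is a main component and is fixed pointwise by $\CC^*$. Through a general point of $Z$ pass the two branches $x_0=\pm z\sqrt{(y_1^3+y_2^3)/y_2}$. Above a general non-real point, the two preimages are fixed by $U(1)$ and are not conjugate. So $(\mathrm B_{O(2)})$ fails. By Theorem~\ref{criterion}, there is a continuous semipositive metric on $\cL$ for which $c_2(X_0,\overline{\cL'},\cO_{X_0})<c_2(X,\overline\cL,\cO_X)$.

\end{document}
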